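\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\F}{{\bf F}}
\newcommand{\N}{\mathbb N}
\newcommand{\hi}{\mathfrak h}
\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rank}{rank}

\title[Growth of modular vector invariants]{The growth of the Noether number for the vector invariants of a modular finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a faithful representation of a finite group $G$ over a field $\F$ whose characteristic $p$ divides $|G|$. Richman discovered that the Noether number of the ring of vector invariants $\F[m\,V]^G$ tends to infinity with $m$. We study the rate at which it does so.

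We prove that every modular ring of invariants is generated in degrees at most the larger of $|G|$ and the top degree of its coinvariants. For $m\,V$ with $m$ large, this top degree is $cm+b$, where the integer $c$ depends only on the action of a Sylow $p$-subgroup. We show that the Noether number is itself $cm+O(1)$ whenever $V$ satisfies a linear condition on the subgroups of order $p^2$. With no condition on $V$, we show that it is at least $m(p-1)$ for large $m$, which is the best possible form of Richman's theorem. Finally, we compute $c$ for permutation modules and for $SL_n(\F_q)$, and we show that the bound of Campbell, Shank and Wehlau for $SL_2(\F_p)$ is attained for every $p$ and every $m>2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $G$ be a finite group acting linearly on a finite dimensional vector space $U$ over a field $\F$ of characteristic $p$. Then $G$ acts on the symmetric algebra $\F[U]$ of $U^*$, and two integers measure the complexity of this action. The first is the \emph{Noether number} $\beta(G,U)$, the least $d$ such that $\F[U]^G$ is generated in degrees at most $d$. The second is the top degree $\tau(G,U)$ of the ring of \emph{coinvariants}
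$$\F[U]_G=\F[U]\big/\F[U]^G_+\F[U].$$
The second is much easier to estimate, since any invariants we happen to know give information about it.

When $p$ does not divide $|G|$, averaging over the group gives $\beta\le\tau+1$, and Fleischmann \cite{Fl-Noether} and Fogarty \cite{Fogarty} extended Noether's bound $\beta\le|G|$ to this case. In the modular case averaging is not available. Here the general bound is $\beta\le\max\{|G|,\dim U\,(|G|-1)\}$, proved by Symonds \cite{Symonds} using the structure theorem of Karagueuzian and Symonds \cite{KS}.

The dependence on the dimension was first seen in \emph{vector invariants}, that is, for $U=m\,V$, the sum of $m$ copies of a fixed faithful representation. Richman \cite{Richman90} found that the two dimensional representation $V_2$ of the cyclic group $C_p$ has $\beta(C_p,m\,V_2)\ge m(p-1)$ for $m>2$. Campbell and Hughes \cite{CH} showed that equality holds. Campbell, Shank and Wehlau \cite{CSW} gave a SAGBI basis for this ring, and went on to prove that
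\begin{equation}\label{csw bound}
\beta(SL_2(\F_p),m\,V_2)\le(p+m-2)(p-1)\qquad(m>2).
\end{equation}
Noether numbers are also known for all representations of $C_p$ \cite{FSSW}, for the indecomposable representations of the Klein four group \cite{SS}, and for the vector invariants of some symmetric and two dimensional orthogonal groups \cite{Fl-sym,Chen}.

For an arbitrary modular group the known estimates are far apart. Richman \cite{Richman96} proved that
$$\beta(G,m\,V)\ge\frac{m(p-1)}{p^{|G|-1}-1},$$
with better constants over the prime field; see also Madran \cite{Madran}. Symonds' upper bound has slope $\dim V\,(|G|-1)$. Kohls and Sezer \cite{KoSe} showed that $\tau(G,m\,V)$ also tends to infinity.

In this paper we show that the coinvariants govern the Noether number in the modular case too. For \emph{every} representation $U$ of every finite group we prove that
\begin{equation}\label{intro upper}
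\beta(G,U)\le\max\{\tau(G,U),\,|G|\}.
\end{equation}
Since $\tau(G,U)\le\dim U\,(|G|-1)$, this contains Symonds' bound; the proof uses neither his theorem nor that of \cite{KS}. Coinvariants were used to bound the degrees of indecomposable transfers in \cite{FSSW} and \cite{CSW}, where the remaining generators could be treated directly. The point of (\ref{intro upper}) is that nothing need be known about the remaining generators.

We then turn to vector invariants. Let $P$ be a Sylow $p$-subgroup of $G$. Our main result, Theorem~\ref{growth}, provides integers $c$ and $\delta\ge p$, depending only on the action of $P$ on $V$, such that
$$m(\delta-1)\ \le\ \beta(G,m\,V)\ \le\ \tau(G,m\,V)\ =\ cm+b$$
for a constant $b$ and all large $m$. Thus the lower bound $m(p-1)$ from Richman's first example holds for all modular groups. Furthermore
\begin{equation}\label{intro growth}
\beta(G,m\,V)=cm+O(1)
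\end{equation}
provided that, for each $\sigma\in G$ of order $p$, no subgroup of order $p^2$ containing $\sigma$ acts trivially on $V^\sigma\cap(\sigma-1)V$. We call such representations \emph{ample}. For them, passing from $P$ to $G$ changes the Noether number only by a bounded amount.

Some hypothesis is needed in (\ref{intro growth}), as the symmetric groups show (Example~\ref{symmetric}). When $V$ is not ample and $\delta-1<c$, we do not determine the limit of $\beta(G,m\,V)/m$, nor do we prove that it exists. For the defining representation of $SL_n(\F_q)$ our two slopes are $q^{n-1}-1$ and $\sum_{i=1}^{n-1}(q^i-1)$. They agree for $n=2$, and their ratio is always less than $q/(q-1)$.

The paper is arranged as follows. Section~\ref{prelim} fixes notation. In Section~\ref{brauer} we estimate the Hilbert series of the invariants of a $p$-group modulo transfers, and in Section~\ref{upper} we deduce (\ref{intro upper}). Section~\ref{coinv} treats the coinvariants of $m\,V$. In Section~\ref{transfers} we construct indecomposable transfers of nearly maximal degree. Section~\ref{growth section} contains the general lower bound and the main theorem. The last section computes the slopes in several families and shows that (\ref{csw bound}) is an equality.

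\section{Preliminaries}\label{prelim}

Neither $\beta$ nor $\tau$ is changed by extending scalars, so we assume throughout that $\F$ is algebraically closed, of characteristic $p>0$. Representations are finite dimensional. A \emph{graded algebra} is commutative, with degree zero part $\F$. For a finite dimensional graded space $X$ we write $\td(X)$ for the largest degree in which it is non-zero.

When $G$ and $U$ are understood we put
$$S=\F[U],\qquad A=S^G,\qquad \hi=A_+S.$$
Thus $\hi$ is the Hilbert ideal and $\tau(G,U)=\td(S/\hi)$. An invariant is \emph{decomposable} if it lies in $A_+^2$, and $\beta(G,U)=\td(A_+/A_+^2)$. A finitely generated graded $A$-module $X$ is generated in degrees at most $\td(X/A_+X)$. For $g\in G$, the ideal $J_g$ generated by the elements $gf-f$ is the ideal of the subspace $U^g$.

Each linear form $x$ is a root of $\prod_g(T-gx)$. Hence $x^{|G|}\in\hi$, and $\tau(G,U)\le\dim U\,(|G|-1)$. If $H\le G$ and $U'$ is an $H$-submodule of $U$, then $\F[U']_H$ is a quotient of $\F[U]_G$. Also $\F[U_1\oplus U_2]_G$ is a quotient of $\F[U_1]_G\otimes\F[U_2]_G$. Therefore, as in \cite{KoSe},
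\begin{equation}\label{monotone}
\tau(H,U')\le\tau(G,U),\qquad \tau(G,U_1\oplus U_2)\le\tau(G,U_1)+\tau(G,U_2).
\end{equation}

For $L\le H$ and an $H$-module $X$, the relative transfer $\tr_L^H:X^L\to X^H$ is the sum over coset representatives. We write $\tr^H$ for $\tr_1^H$. If $H$ is a $p$-group, the \emph{Brauer quotient} of $X$ is
$$X(H)=X^H\Big/\sum_{L<H}\tr_L^H(X^L),$$
the sum being over the proper subgroups. In particular $S(H)=S^H/I_H$ for an ideal $I_H$ of $S^H$. For $f\in S^H$, Mackey's formula reads
\begin{equation}\label{mackey}
\tr_H^G(f)=\tr_H^{N_G(H)}(f)+\sum_g\tr_{H\cap gHg^{-1}}^H(gf),
\end{equation}
where $g$ runs over representatives of the double cosets outside $N_G(H)$. The last sum lies in $I_H$. The following lemma is due to Fleischmann \cite{Fl-trace}.

\begin{lemma}\label{variety}
If $H$ is a $p$-group, the zero set of $I_H$ in $U$ is $U^H$.
\end{lemma}

\begin{proof}
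For $u\in U^H$ and $L<H$ we have $\tr_L^H(f)(u)=[H:L]f(u)=0$. Suppose instead that $u$ has stabiliser $L<H$. Choose a polynomial with value $1$ at $u$ and value $0$ on the rest of the orbit of $u$. The product $f$ of its $L$-translates satisfies $\tr_L^H(f)(u)=1$.
\end{proof}

We use two published results on Noether numbers. The first is the bound of \cite{Fl-Noether,Fogarty}. If a group $\Gamma$ of order prime to $p$ acts on a graded algebra $R$ which is finitely generated in degrees at most $e$, then $R^\Gamma$ is generated in degrees at most $e|\Gamma|$. The second is a theorem of Kemper \cite{Kemper}. If $L$ is the pointwise stabiliser in $G$ of a subspace of $U$, then
\begin{equation}\label{kemper}
\beta(L,U)\le\beta(G,U).
\end{equation}

\section{Invariants Modulo Transfers}\label{brauer}

For a finitely generated graded $A$-module $X$, let $a(X)$ be the largest degree in which one of the local cohomology modules $H^i_{A_+}(X)$ is non-zero. We put $a(0)=-\infty$. If $z$ is an injective homogeneous endomorphism of $X$ of degree $e>0$, the long exact sequence gives
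\begin{equation}\label{regular}
a(X/zX)=a(X)+e.
\end{equation}
Suppose that $K_\bullet$ is a complex of such modules, possibly unbounded, whose homology modules are finite dimensional. Tensoring $K_\bullet$ with the \v Cech complex on a system of parameters, which is bounded, gives a convergent spectral sequence
\begin{equation}\label{ss}
H^i_{A_+}(K_j)\ \Longrightarrow\ H_{j-i}(K_\bullet).
\end{equation}

The next lemma is a weak form, for covariants, of the regularity theorem of \cite{Symonds}. Its proof combines division by norms, as in \cite[\S6]{CSW}, with a \v Cech complex argument of the kind Symonds used for cyclic groups in \cite{Symonds-cyclic}. The \emph{degree} of a rational function is that of its numerator minus that of its denominator. Coefficient modules $M$ are placed in degree zero.

\begin{lemma}\label{hilbert series}
Let $H$ be a $p$-subgroup of $G$, let $s=\dim U^H$, and let $M$ be a representation of $H$. Then
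\begin{enumerate}
\item $a\big((M\otimes S)^H\big)\le-s$;
\item the Hilbert series of $(M\otimes S)(H)$ is zero or has degree at most $-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $e=|H|$. Both statements are clear for $e=1$, so suppose $e>1$.

Choose a basis $x_1,\dots,x_t,y_1,\dots,y_s$ of $U^*$ in which the $x_j$ vanish on $U^H$. For $h\in H$, the form $hy_i-y_i$ lies in the span of the $x_j$. So the norm $z_i=\prod_{h\in H}hy_i$ is monic of degree $e$ in $y_i$, with coefficients in $\F[x_1,\dots,x_t]$. The polynomials of degree less than $e$ in each $y_i$ form an $H$-submodule $B$, and division gives $S=\F[z_1,\dots,z_s]\otimes B$. We identify $B$ with $S/(z_1,\dots,z_s)$ and put $X=M\otimes B$. For every $L\le H$ we have
$$(M\otimes S)^L=\F[z_1,\dots,z_s]\otimes X^L,$$
so that $a(X^L)=a\big((M\otimes S)^L\big)+se$ by (\ref{regular}). Since $\dim U^L\ge s$, the induction hypothesis gives
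\begin{equation}\label{proper}
a(X^L)\le s(e-1)\qquad\text{for all }L<H.
\end{equation}

Let $\Omega$ be the disjoint union of the sets $H/L$ with $L<H$, and consider the standard resolution
$$\cdots\to C_1\to C_0\to\F\to0,\qquad C_j=\F\,\Omega^{j+1}.$$
Each proper subgroup $L$ fixes a point of $\Omega$, so this complex has an $L$-equivariant contracting homotopy. The same is then true of the complex
$$\widehat C:\qquad\cdots\to C_1\to C_0\to C_0^*\to C_1^*\to\cdots$$
obtained by splicing the resolution to its dual. Put $K=(\widehat C\otimes X)^H$. The terms of $\widehat C$ are permutation modules with proper stabilisers, so each term of $K$ is a finite sum of modules $X^L$ with $L<H$.

If $\kappa$ is an $L$-equivariant contracting homotopy of $\widehat C$ and $f\in S^L$, then $\tr_L^H(\kappa\otimes f)$ is a null-homotopy for multiplication by $\tr_L^H(f)$ on $K$. Thus the homology of $K$ is killed by $I_H$ and by the $z_i$. By Lemma~\ref{variety} these have no common zero except the origin, so each homology module is finite dimensional. Now (\ref{ss}) and (\ref{proper}) show that $K$ is exact in all degrees greater than $s(e-1)$.

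The homology of $K$ at $(C_0^*\otimes X)^H$ is $X(H)$. Therefore $X(H)$ vanishes in degrees greater than $s(e-1)$. Since $(M\otimes S)(H)=\F[z_1,\dots,z_s]\otimes X(H)$, this proves (2).

For (1), consider the complex
$$\cdots\to(C_1\otimes X)^H\to(C_0\otimes X)^H\to X^H\to0.$$
Its homology modules are among those of $K$. So, in any degree $d>s(e-1)$, its spectral sequence (\ref{ss}) converges to zero. By (\ref{proper}), the only terms which can be non-zero in that degree are the $H^i_{A_+}(X^H)_d$. These lie in a single column, and hence they vanish. Thus $a(X^H)\le s(e-1)$, which is (1).
\end{proof}

\section{The Upper Bound}\label{upper}

In this section we write $\tau=\tau(G,U)$. Let $H$ be a $p$-subgroup of $G$. Denote by $R_H$ the image, and by $\nn_H$ the kernel, of the restriction map
$$S^H\longrightarrow\F[U^H].$$
Translation by a vector of $U^H$ commutes with the action of $H$. So these translations act on $S^H$, on $\nn_H$, on $R_H$ and on the Brauer quotients $(M\otimes S)(H)$. Since $\F[U^H]$ is finite over the domain $R_H$, they permute the maximal ideals of $R_H$ transitively. Homogeneity of this kind underlies Duflot's depth theorem \cite{Duflot}. For the related Cohen--Macaulay property of invariants modulo transfers, see Fleischmann \cite{Fl-trace} and Totaro \cite{Totaro}.

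\begin{lemma}\label{layers}
Let $Y=(M\otimes S)(H)$, where $M$ is a representation of $H$. For every $i\ge0$, the $A$-module $\nn_H^iY$ is generated in degrees at most $\tau$.
\end{lemma}

\begin{proof}
Write $R=R_H$ and $Y_i=\nn_H^iY/\nn_H^{i+1}Y$. The ideal $I_H$ kills $Y$, and its radical in $S^H$ is $\nn_H$ by Lemma~\ref{variety}. So a power of $\nn_H$ kills $Y$, and it suffices to show that $\td(Y_i/A_+Y_i)\le\tau$ whenever $Y_i\ne0$.

Each $Y_i$ is a finitely generated $R$-module with a compatible action of the translations. It is free over a non-empty open subset of $\operatorname{Spec}R$, hence at every maximal ideal. Being graded, it is a free $R$-module. For the same reason $\F[U^H]$ is a free $R$-module.

Let $\pi_i(t)$ and $\pi(t)$ be the polynomials which count, by degree, the elements of homogeneous $R$-bases of $Y_i$ and $\F[U^H]$. The Hilbert series of $Y$ is then
$$\frac{\sum_i\pi_i(t)}{\pi(t)}\cdot\frac1{(1-t)^s},\qquad s=\dim U^H.$$
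The $\pi_i$ have non-negative coefficients, so Lemma~\ref{hilbert series} gives $\deg\pi_i\le\deg\pi$. Therefore
\begin{align*}
\td(Y_i/A_+Y_i)&=\td(R/A_+R)+\deg\pi_i\\
&\le\td(R/A_+R)+\deg\pi=\td\big(\F[U^H]/A_+\F[U^H]\big).
\end{align*}
The last ring is a quotient of $S/\hi$.
\end{proof}

\begin{theorem}\label{upper bound}
Let $U$ be any representation of a finite group $G$, with Sylow $p$-subgroup $P$.
\begin{enumerate}
\item For every representation $M$, the module of covariants $(M\otimes\F[U])^G$ is generated over $\F[U]^G$ in degrees at most $\tau(G,U)$.
\item $\beta(G,U)\le\max\{\tau(G,U),\,|N_G(P)|\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Relative transfers are $A$-linear. So Lemma~\ref{layers} with $i=0$, and induction on $|H|$, show that $(M\otimes S)^H$ is generated over $A$ in degrees at most $\tau$ for every $p$-subgroup $H$. Since $\tr_P^G$ is surjective, (1) follows.

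Now take $M=\F$, and write $R=R_P$, $\nn=\nn_P$ and $\Gamma=N_G(P)/P$. By the previous paragraph, $I_P$ is generated over $A$ in degrees at most $\tau$. By Lemma~\ref{layers} with $i=1$, so is $\nn/I_P$. Hence so is $\nn$.

The regular locus of $R$ is open, non-empty and stable under the translations. So $R$ is regular and, being graded, is a polynomial ring. It has a system of parameters of degree $|P|$, namely the restrictions of the norms $z_i$. Every generator of $R$ must occur in one of these, so $R$ is generated in degrees at most $|P|$. Consequently $R^\Gamma$ is generated in degrees at most $|P|\,|\Gamma|=|N_G(P)|$. By (\ref{mackey}), the image of $A$ in $R$ is exactly $R^\Gamma$.

Let $f\in A$ be homogeneous of degree greater than both $\tau$ and $|N_G(P)|$. Its image in $R^\Gamma$ is decomposable, so $f-f'\in\nn$ for some $f'\in A_+^2$ of the same degree. This degree exceeds $\tau$, so $f-f'\in A_+\nn$. Applying $[G:P]^{-1}\tr_P^G$, and noting that $\nn$ lies in positive degrees, we obtain $f-f'\in A_+^2$.
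\end{proof}

The bound in (1) is attained for every $U$, since $(\F G\otimes S)^G\cong S$. It also locates the indecomposable summands of $\F[U]$, of which there are finitely many isomorphism types by \cite{KS} when $U$ is defined over a finite field.

\begin{corollary}
Every indecomposable $G$-module which is a summand of some $\F[U]_d$ is a summand of $\F[U]_e$ for some $e\le\tau(G,U)$.
\end{corollary}

\begin{proof}
Let $\iota:M\to S_d$ have left inverse $\pi$. By the theorem, $\iota=\sum f_j\iota_j$ with $f_j\in A$ and $G$-maps $\iota_j:M\to S_{e_j}$, where $e_j\le\tau$. The endomorphism ring of $M$ is local, so one of the maps $\pi f_j\iota_j$ is invertible.
\end{proof}

\section{Vector Coinvariants}\label{coinv}

We begin with a lemma that will be used four times. It is a quantitative form of Dedekind's lemma on the independence of homomorphisms. The product in its proof is the one used in Benson's version of Fogarty's argument; see \cite{Fogarty,DK}.

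\begin{lemma}\label{dedekind}
Let $R$ be a graded algebra generated in degrees at most $\eta$, where $\eta\ge1$, and let $E$ be a finite dimensional graded algebra. Let $\phi_1,\dots,\phi_n:R\to E$ be graded homomorphisms whose sum vanishes in all degrees greater than $D\ge0$. Then $E$ has a graded quotient algebra $E'$ with the following properties.
\begin{enumerate}
\item $\td(E')\ge\td(E)-n^2\eta$.
\item If the number of $j$ for which $\phi_j$ and $\phi_i$ induce the same map $R\to E'$ is prime to $p$, then
$$\td\big(E'/\phi_i(R_{>D})E'\big)\ge\td(E)-n^2\eta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For a graded quotient algebra $E'$, let $\nu(E')$ be the number of distinct maps $R\to E'$ induced by the $\phi_j$. Choose $E'$ so that $\td(E')-n\eta\,\nu(E')$ is maximal, and put $t=\td(E')$. Comparison with $E$ gives $t\ge\td(E)-n(n-1)\eta$, which proves (1).

Now work in $E'$ and fix $i$ as in (2). Let $j$ run over representatives of the distinct maps other than $\phi_i$. The ideal generated by $(\phi_i-\phi_j)(R)$ is generated by the elements $\phi_i(f)-\phi_j(f)$ with $0<\deg f\le\eta$. Factoring it out lowers $\nu$, so by maximality it contains $E'_d$ for every $d>t-n\eta$. We apply this for each $j$ in turn; there are at most $n-1$ of them. It follows that $E'_t$ is spanned by products $e\Delta$, where
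$$\Delta=\prod_j\big(\phi_i(f_j)-\phi_j(f_j)\big),\qquad\deg e\ge t-(n-1)\eta.$$
Choose such a product with $e\Delta\ne0$. For $f\in R_{>D}$ we have
$$\sum_{l=1}^n\phi_l(f)\prod_j\big(\phi_l(f_j)-\phi_j(f_j)\big)=0,$$
as we see by expanding the product and using the hypothesis. The terms with $\phi_l\ne\phi_i$ vanish, and the number of other terms is prime to $p$. Hence $\phi_i(f)\Delta=0$. Therefore $e\notin\phi_i(R_{>D})E'$, and $\deg e\ge\td(E)-(n^2-1)\eta$.
\end{proof}

In our applications the maps will have the form $\phi\circ g$, with $g$ in a group. Note that when the group acts on $R$, those $g$ for which $\phi\circ g=\phi$ in $E'$ form a subgroup.

\begin{corollary}\label{one element}
If $p$ divides $|G|$, there is an element $\sigma\in G$ of order $p$ such that
$$\td\big(S/(\hi+J_\sigma)\big)\ge\tau(G,U)-|G|^2.$$
\end{corollary}

\begin{proof}
Let $\phi:S\to E=S/\hi$ be the projection. Apply the lemma to the maps $\phi\circ g$ for $g\in G$, with $\eta=1$ and $D=0$. Let $L$ be the subgroup of those $g$ with $\phi\circ g=\phi$ in $E'$. If $L$ contains an element $\sigma$ of order $p$, then $E'$ is a quotient of $S/(\hi+J_\sigma)$ and we use (1). Otherwise (2) gives $0\ge\tau(G,U)-|G|^2$, and any $\sigma$ will do.
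\end{proof}

The ring $\F[m\,V]_G$ is graded by multi-degree. By (\ref{monotone}), the following definition makes sense.

\begin{definition}
The \emph{slope} $c(G,V)$ is the largest integer $d\ge0$ such that, for every $m$, the ring $\F[m\,V]_G$ is non-zero in multi-degree $(d,d,\dots,d)$.
\end{definition}

\begin{theorem}\label{linear}
Let $P$ be a Sylow $p$-subgroup of $G$ and put $c=c(G,V)$. Then $\tau(G,m\,V)\ge cm$ for all $m$, and there is an integer $b$ with $\tau(G,m\,V)=cm+b$ for all large $m$. Moreover $c(G,V)=c(P,V)$.
\end{theorem}

\begin{proof}
The first assertion is immediate. Say that a multi-degree \emph{survives} if the coinvariants are non-zero there. This property is not affected by permuting the entries or by inserting zeros. It is preserved when an entry is deleted, because $\hi$ is an ideal. In particular no entry of a surviving multi-degree exceeds $t=\tau(G,V)$.

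Record a multi-degree with entries at most $t$ by the vector $(n_1,\dots,n_t)\in\N^t$, where $n_d$ is the number of entries equal to $d$. The surviving vectors form an order ideal $\Lambda\subseteq\N^t$, and
$$\tau(G,m\,V)=\max\Big\{\sum d\,n_d\ \Big|\ (n_d)\in\Lambda,\ \sum n_d\le m\Big\}.$$
By Dickson's lemma, the complement of $\Lambda$ has finitely many minimal elements. Hence $\Lambda$ is a finite union of sets $\{n_d\le b_d\text{ for all }d\}$ with $b_d\in\N\cup\{\infty\}$. On each of these the maximum is eventually linear in $m$. Its slope is the largest $d$ with $b_d=\infty$, or $0$ if there is none. The greatest of these slopes is $c$, which proves the second assertion.

Apply this discussion to $P$. Every multi-degree which does not survive is forced to vanish by one of finitely many others, up to permutation: the minimal elements above, and the single entry $\tau(P,V)+1$. Let $\eta$ bound their total degrees. Put $S=\F[m\,V]$, and let $R$ be the subalgebra generated by the $P$-invariants of degree at most $\eta$. Then $S/R_+S$ and $S_P$ vanish in the same multi-degrees, so $\td(S/R_+S)=\tau(P,m\,V)$.

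Now apply Lemma~\ref{dedekind}, with $D=0$, to the maps $R\to S_G$ induced by representatives $g$ of the cosets $gP$. Their sum is induced by $\tr_P^G$, so it vanishes in positive degrees. Since $[G:P]$ is prime to $p$, part (2) applies to some $g$. Its conclusion concerns a quotient of $S/g(R_+)S\cong S/R_+S$. Together with (\ref{monotone}) this gives
$$\tau(P,m\,V)\le\tau(G,m\,V)\le\tau(P,m\,V)+[G:P]^2\eta.$$
As $\eta$ does not depend on $m$, the two slopes agree.
\end{proof}

\section{Indecomposable Transfers}\label{transfers}

We now look for a converse to Theorem~\ref{upper bound}. Up to a constant factor there is one for every representation.

\begin{lemma}\label{factor}
If $U$ is faithful and $n=|G|$, then $\tau(G,U)\le(n-1)\big(\beta(G,U)+n-1\big)$.
\end{lemma}

\begin{proof}
For each $h\ne1$ choose a linear form $x_h$ with $hx_h\ne x_h$, and put $\Delta=\prod_{h\ne1}(x_h-hx_h)$. Choose co-ordinates so that $\Delta$ involves at most $n-1$ of them. A monomial of degree $\tau$ outside $\hi$ has all its exponents less than $n$. Deleting from it the variables in $\Delta$ leaves a monomial $f\notin\hi$ of degree at least $\tau-(n-1)^2$. Now
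$$f\Delta=\sum_{g\in G}g(f)\prod_{h\ne1}(gx_h-hx_h)$$
is an $S$-linear combination of transfers of degree at least $\deg f$. If $\deg f>(n-1)\beta$, these lie in $A_+^n$, so that $f\Delta\in\hi^n$. A suitable Hasse derivative of order $n-1$ takes $f\Delta$ to a non-zero scalar multiple of $f$, and takes $\hi^n$ into $\hi$. This is a contradiction.
\end{proof}

To remove the factor we need a test for indecomposability. We write $\partial_u$ for the derivative in the direction of the vector $u$.

\begin{lemma}\label{test}
Let $\sigma\in G$ have order $p$. Let $w_1,\dots,w_{p-1}\in U$ be killed by $(\sigma-1)^2$, and let $v_1,\dots,v_N\in U^\sigma\cap(\sigma-1)U$, where $N\ge p$. Then the operator
$$\partial=\partial_{w_1}\cdots\partial_{w_{p-1}}\partial_{v_1}\cdots\partial_{v_N}$$
maps $A_+^2$ into $\hi+J_\sigma$.
\end{lemma}

\begin{proof}
If $u_1,\dots,u_j$ are killed by $(\sigma-1)^2$, then $\sigma^i(u_1\otimes\dots\otimes u_j)$ is a polynomial in $i$ of degree at most $j$. Taking differences gives
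\begin{equation}\label{difference}
(\sigma-1)^j(u_1\otimes\dots\otimes u_j)=j!\,(\sigma-1)u_1\otimes\dots\otimes(\sigma-1)u_j,
\end{equation}
and shows that $(\sigma-1)^{j+1}$ kills $u_1\otimes\dots\otimes u_j$. This is the computation of \cite[Lemma~5.1]{CSW}.

Let $\xi$ be the tensor product of $a\le p-2$ of the $w_i$, and let $\zeta$ be the tensor product of more than $a$ of the $v_j$. By (\ref{difference}), $\zeta=(\sigma-1)^{a+1}\zeta'$ for some tensor $\zeta'$. So every $\sigma$-invariant multi-linear form $\lambda$ satisfies
$$\lambda(\xi\otimes\zeta)=\lambda\big((\sigma^{-1}-1)^{a+1}\xi\otimes\zeta'\big)=0.$$
For $f\in A$ and $u\in U^\sigma$, the form $(u_1,\dots,u_j)\mapsto(\partial_{u_1}\cdots\partial_{u_j}f)(u)$ is $\sigma$-invariant. Hence, if we apply to $f$ some $a\le p-2$ of the $\partial_{w_i}$ and more than $a$ of the $\partial_{v_j}$, the result lies in $J_\sigma$.

Let $f_1,f_2\in A_+$ and expand $\partial(f_1f_2)$ by the Leibniz rule. Consider a term which does not lie in $J_\sigma$. If each factor received at most $p-2$ of the $\partial_{w_i}$, the two together would receive at most $p-1<N$ of the $\partial_{v_j}$. So one factor receives all the $\partial_{w_i}$. The other then receives no derivative at all, and the term lies in $\hi$.
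\end{proof}

\begin{definition}
A representation $V$ is \emph{ample} if, for every $\sigma\in G$ of order $p$, there is a non-zero vector $v\in V^\sigma\cap(\sigma-1)V$ whose stabiliser has order not divisible by $p^2$.
\end{definition}

A general vector of a subspace has the same stabiliser as the whole subspace, taken pointwise. So for faithful $V$ this is the condition stated in the introduction, and it depends only on the restriction of $V$ to $P$.

If $p^2$ does not divide $|G|$, every faithful representation is ample. In general, a faithful $V$ is ample if its restriction to each subgroup $L$ of order $p^2$ has a non-zero free summand, because $L$ acts non-trivially on $(\sigma-1)^{p-1}\F L$. Any representation containing an ample one is ample.

\begin{theorem}\label{ample bound}
Suppose that $p$ divides $|G|$ and that $V$ is ample. Put $r=2|G|$. Then for every representation $U$,
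$$\beta(G,U\oplus r\,V)\ge\tau(G,U)-2|G|^2.$$
\end{theorem}

\begin{proof}
The symbols $S$, $\hi$ and $J_\sigma$ will refer to $U$. Choose $\sigma$ as in Corollary~\ref{one element}, and let $\phi:S\to E=S/(\hi+J_\sigma)$ be the projection. Choose $v=(\sigma-1)w\in V$ as in the definition, and let $L$ be the stabiliser of the line $\F v$. The stabiliser of $v$ has index prime to $p$ in $L$, so $\langle\sigma\rangle$ is a Sylow subgroup of $L$.

The map $\phi\circ h$ depends only on the coset $\langle\sigma\rangle h$. Put
$$T=\sum_{h\in\langle\sigma\rangle\backslash L}\phi\circ h.$$
Then $T(1)\ne0$. Let $D$ be the largest degree of a homogeneous $f\in S$ with $T(f)\ne0$, and fix such an $f$.

We apply Lemma~\ref{dedekind} to the summands of $T$. Those which agree with $\phi$ in $E'$ are indexed by the cosets of $\langle\sigma\rangle$ in a subgroup of $L$, so their number is prime to $p$. Since $\phi$ is surjective, part (2) gives
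$$D\ge\td(E)-|G|^2\ge\tau(G,U)-2|G|^2.$$
It remains to find an indecomposable invariant of degree at least $D$.

Choose linear forms $\ell_1,\dots,\ell_r$ on $V$ with $\ell_i(v)=1$, in such a way that for every $g\notin L$ some $\ell_i$ with $i\ge p$ vanishes at $g^{-1}v$. This is possible because $g^{-1}v\notin\F v$ and $r-p+1>|G|$. Regard $\ell_i$ as a function on the $i^{\text{th}}$ copy of $V$, and put
$$\theta=\ell_1\ell_2\cdots\ell_r,\qquad\Phi=\tr^G(\theta f).$$
Let $\partial$ differentiate in the direction $w$ in each of the first $p-1$ copies of $V$, and in the direction $v$ in each of the others. With $\psi=w^{\otimes(p-1)}\otimes v^{\otimes(r-p+1)}$ we have
$$\partial\Phi=\sum_{g\in G}\theta(g^{-1}\psi)\,g(f)\in S.$$
The terms with $g\notin L$ vanish. By (\ref{difference}), $\sum_i\sigma^{-i}\psi=(\sigma-1)^{p-1}\psi=-v^{\otimes r}$. This tensor is fixed by $L$, since $|L|$ divides $r$. Collecting the terms in each coset $\langle\sigma\rangle h$, we find that
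$$\phi(\partial\Phi)=-T(f)\ne0.$$
If $\Phi$ were decomposable, then Lemma~\ref{test} for $U\oplus r\,V$, followed by restriction to $U$, would give $\partial\Phi\in\hi+J_\sigma$. So $\Phi$ is indecomposable, and it has degree $D+r$.
\end{proof}

Combining this with Theorem~\ref{upper bound} and (\ref{monotone}), we see that the difference between $\beta(G,U\oplus r\,V)$ and $\tau(G,U\oplus r\,V)$ is bounded independently of $U$.

\section{The Growth Theorem}\label{growth section}

In this section $V$ is faithful and $p$ divides $|G|$. For a non-zero $v\in V^P$, let $\delta(v)$ be the least positive degree of a homogeneous $P$-invariant which does not vanish at $v$. Norms show that $\delta(v)\le|P|$. Following Elmer and Kohls \cite{EK}, we put
$$\delta(P,V)=\max\{\delta(v)\mid0\ne v\in V^P\}.$$
The submodule $\sum_{g\in P}(g-1)V$ is non-zero, so it contains a non-zero fixed vector, and all invariant linear forms vanish on it. Hence $\delta(P,V)>1$. If $f$ is a homogeneous $P$-invariant, then so is $\partial_vf$, and $(\partial_vf)(v)=\deg(f)f(v)$. It follows that $p$ divides $\delta(v)$ whenever $\delta(v)>1$. In particular $p$ divides $\delta(P,V)$.

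As in Richman's arguments \cite{Richman90,Richman96}, we shall study invariants near a point all of whose components equal one fixed vector.

\begin{theorem}\label{lower bound}
Put $\delta=\delta(P,V)$. Then $\beta(G,m\,V)\ge m(\delta-1)$ for all large $m$.
\end{theorem}

\begin{proof}
Choose $v\in V^P$ with $\delta(v)=\delta$, and put $\mathbf v=(v,\dots,v)\in m\,V$. By (\ref{kemper}) we may replace $G$ by the stabiliser of $v$, which contains $P$. So we assume that $G$ fixes $v$.

Call an integer $r\ge0$ \emph{persistent} if, for every $N$, there are vectors $w_1,\dots,w_r$ and an invariant multi-linear form $f$ of degree $r+N$ such that
\begin{equation}\label{persistent}
f(w_1,\dots,w_r,v,\dots,v)\ne0.
\end{equation}
Substituting $v$ for an argument preserves invariance. So if (\ref{persistent}) is possible for one $N$, it is possible for all smaller $N$.

The integer $|G|-1$ is persistent. Indeed, no $h\ne1$ acts as a scalar, so there are a vector $w_h$ and a linear form $\ell_h$ with $\ell_h(w_h)=1$ and $\ell_h(h^{-1}w_h)=0$. If $\ell(v)=1$, the transfer of $\bigotimes_{h\ne1}\ell_h\otimes\ell^{\otimes N}$ takes the value $1$ at $((w_h),v,\dots,v)$.

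Let $r$ be the least persistent integer. There is then an $N_0\ge1$ with the following property.
\begin{itemize}
\item[$(*)$] An invariant multi-linear form vanishes on any list made up of fewer than $r$ arbitrary vectors and $N_0$ copies of $v$.
\end{itemize}
Suppose that $m\ge2r+2N_0$, and choose $f$ of degree $m(\delta-1)$ satisfying (\ref{persistent}). We shall restitute $f$ to an indecomposable invariant of $m$ vectors.

Choose disjoint sets $C_1,\dots,C_r$ of arguments of $f$, each of size $\delta$, with $i\in C_i$. For $j_i\in C_i$, let $f[j_1,\dots,j_r]$ be the value of $f$ with $w_i$ in place $j_i$ and $v$ in all other places. This array is not zero. The incidence matrix between the points and the $(\delta-1)$-subsets of a set of size $\delta$ has determinant $\pm(\delta-1)$, which is non-zero in $\F$. So its $r^{\text{th}}$ tensor power is invertible, and there are subsets $B_i\subset C_i$ of size $\delta-1$ with
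$$\sum_{j_1\in B_1,\dots,j_r\in B_r}f[j_1,\dots,j_r]\ne0.$$
Divide the remaining arguments into sets $B_{r+1},\dots,B_m$ of size $\delta-1$. Let $\Phi\in\F[m\,V]^G$ be obtained from $f$ by putting the $i^{\text{th}}$ vector in all the places of $B_i$. Thus $\Phi$ has multi-degree $(\delta-1,\dots,\delta-1)$. For $I\subseteq[r]=\{1,\dots,r\}$, let $\partial_I$ be the product over $i\in I$ of the derivatives in the direction $w_i$ in the $i^{\text{th}}$ copy of $V$. The sum displayed above is $(\partial_{[r]}\Phi)(\mathbf v)$.

It now suffices to show that $\partial_{[r]}(\Phi_1\Phi_2)$ vanishes at $\mathbf v$ whenever $\Phi_1,\Phi_2$ are multi-homogeneous invariants of positive degree whose multi-degrees add up to that of $\Phi$. Its value is
$$\sum_{I\subseteq[r]}(\partial_I\Phi_1)(\mathbf v)\,(\partial_{[r]\setminus I}\Phi_2)(\mathbf v).$$
Since $p$ does not divide $\delta-1$, in each copy of $V$ at least one of the two factors has degree prime to $p$. So we may suppose that there is a set $J$ of $N_0$ indices $j>r$ for which the degree $e_j$ of $\Phi_1$ in the $j^{\text{th}}$ copy is prime to $p$.

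Suppose $I\ne[r]$. Differentiating $\Phi_1$ once in each of the copies in $I\cup J$, in variable directions, and evaluating at the fixed point $\mathbf v$, gives an invariant multi-linear form. By Euler's identity, its value on the directions $w_i$ $(i\in I)$ and $v$ $(j\in J)$ is $\big(\prod_{j\in J}e_j\big)(\partial_I\Phi_1)(\mathbf v)$. This is zero by $(*)$.

The remaining term has the factor $\Phi_2(\mathbf v)$. Choose a copy of $V$ in which $\Phi_2$ has positive degree, and set all the other vectors equal to $v$. The result is a homogeneous invariant of positive degree less than $\delta$, so it vanishes at $v$.
\end{proof}

We can now collect our results.

\begin{theorem}\label{growth}
Let $V$ be a faithful representation of a finite group $G$ of order divisible by $p$. Let $P$ be a Sylow $p$-subgroup, and put $c=c(P,V)$ and $\delta=\delta(P,V)$. There is an integer $b$ such that, for all large $m$,
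$$m(p-1)\le m(\delta-1)\le\beta(G,m\,V)\le\tau(G,m\,V)=cm+b.$$
If $V$ is ample, then also $\beta(G,m\,V)\ge c(m-2|G|)-2|G|^2$ for $m\ge2|G|$, and so
$$\beta(G,m\,V)=cm+O(1).$$
\end{theorem}

\begin{proof}
The first statement combines Theorems~\ref{lower bound}, \ref{upper bound} and \ref{linear}; note that $\beta(G,m\,V)>|G|$ for large $m$. For the second, take $U=(m-2|G|)\,V$ in Theorem~\ref{ample bound}.
\end{proof}

Wehlau conjectured that the Noether number cannot increase on passing to a subrepresentation. Anwar \cite{Anwar} has recently shown that this is false. For the vector invariants of an ample representation it is true up to a constant.

\begin{corollary}
Let $V$ be as in the theorem and ample, let $H\le G$, and let $V'$ be an $H$-submodule of $V$. Then
$$\beta(H,m\,V')\le\beta(G,m\,V)+O(1)\quad\text{and}\quad\beta(G,m\,V)=\beta(P,m\,V)+O(1).$$
\end{corollary}

\begin{proof}
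The inequality follows from Theorem~\ref{upper bound} for $H$, from (\ref{monotone}), and from Theorem~\ref{growth}. For the equality, apply Theorem~\ref{growth} to both $G$ and $P$.
\end{proof}

\section{Permutation Modules and the Special Linear Groups}\label{examples}

In this section we compute slopes. We start with permutation modules. Monomial representations and projective modules are included, since their restrictions to $P$ are permutation modules.

\begin{theorem}\label{permutation}
Suppose that $P$ permutes a basis of $V$, with orbits of sizes $p^{a_1},\dots,p^{a_t}$. Then
$$c(G,V)=(p-1)\sum_{i=1}^ta_i\,p^{a_i-1}.$$
\end{theorem}

\begin{proof}
For a permutation module $U$ of a $p$-group $H$, let $\gamma(H,U)$ denote the expression on the right. It is $(p-1)/p$ times the sum, over the basis vectors, of $\log_p$ of the size of the orbit. So it is additive in $U$ and does not decrease when $H$ is enlarged. By Theorem~\ref{linear} it suffices to prove that
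\begin{equation}\label{sandwich}
\gamma(P,U)\le\tau(P,U)\le\gamma(P,U)+|P|^3\log_p|P|
\end{equation}
for every permutation module $U$, and then to take $U=m\,V$. Below, $\hi$ is the Hilbert ideal of $P$.

For a set $O$ of variables, let $x_O$ be their product. Consider a chain $1=H_0<H_1<\dots<H_j$ of subgroups of $P$, each of index $p$, and hence normal, in the next. Let $R_j$ be the algebra generated by the $x_O$ for the $H_j$-orbits $O$. It is spanned by the $H_j$-fixed monomials. Let $\mathfrak a_j$ be the ideal of $S$ generated by the differences $x_O-x_{O'}$, where $O$ and $O'$ are $H_{i-1}$-orbits in the same $H_i$-orbit and $i\le j$. Put $\mathfrak b_j=\mathfrak a_j+(R_j)_+S$.

We claim that the $H_j$-orbit sum of a monomial which is not $H_j$-fixed lies in $\mathfrak a_j$. If the monomial is not fixed by $H_{j-1}$, this follows by induction. Otherwise the sum consists of $p$ monomials of $R_{j-1}$, which are congruent modulo $\mathfrak a_j$. This proves the claim.

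An $H_j$-orbit of size $p^a$ contributes $p^a$ generators to $\mathfrak b_j$. One has degree $p^a$, and for each $i<a$ there are $(p-1)p^{a-i-1}$ of degree $p^i$. Descending through the chain, we see that the only zero of $\mathfrak b_j$ is the origin. So $S/\mathfrak b_j$ is a complete intersection, and adding up the degrees gives
$$\td(S/\mathfrak b_j)=\gamma(H_j,U).$$
When $H_j=P$, the claim shows that $\hi+\mathfrak a_j=\mathfrak b_j$. This gives the first inequality in (\ref{sandwich}).

For the second we construct a chain step by step. Put $E_j=S/(\hi+\mathfrak a_j)$, so that $\td(E_0)=\tau(P,U)$. Suppose $H_j\ne P$, and let $\Gamma=N_P(H_j)/H_j$. This group acts on $R_j$. Let $\phi:R_j\to E_j$ be the natural map. By (\ref{mackey}) and the claim, $\sum_{g\in\Gamma}g(f)\equiv\tr_{H_j}^P(f)$ modulo $\mathfrak a_j$ for each monomial $f\in R_j$. So Lemma~\ref{dedekind} applies to the maps $\phi\circ g$, with $D=0$ and $\eta=|P|$.

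If $g=1$ is the only element with $\phi\circ g=\phi$ in $E'$, then part (2) gives $\td(E_j)\le\td(S/\mathfrak b_j)+|P|^3$, and we stop. Otherwise these elements contain a subgroup $H_{j+1}/H_j$ of order $p$. Then $E'$ is a quotient of $E_{j+1}$, and part (1) gives $\td(E_j)\le\td(E_{j+1})+|P|^3$. After at most $\log_p|P|$ steps we have either stopped or reached $P$, and (\ref{sandwich}) follows.
\end{proof}

\begin{example}\label{symmetric}
If each subgroup of order $p^2$ in a permutation group has a regular orbit, then the permutation module is ample. The formula above is then the growth rate of the Noether number.

By contrast, let $G$ be the symmetric group of degree $n=p^a$ with $a\ge2$, acting on $V=\F^n$. Then $\delta=n$, since a $P$-orbit sum vanishes at $(1,\dots,1)$ unless it is a single monomial. Fleischmann \cite{Fl-sym} proved that $\beta(G,m\,V)\le\max\{n,m(n-1)\}$. So here the lower bound of Theorem~\ref{growth} is attained, whereas $c=a(p-1)p^{a-1}>n-1$. Thus the hypothesis that $V$ is ample cannot simply be dropped.
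\end{example}

Next we consider the defining representations of the linear groups.

\begin{theorem}\label{sln}
Let $q$ be a power of $p$, let $n\ge2$, and let $G$ be a subgroup of $GL_n(\F_q)$ which contains the unitriangular group $P$, acting on $V=\F^n$. Then for large $m$,
$$m(q^{n-1}-1)\ \le\ \beta(G,m\,V)\ \le\ \tau(G,m\,V)\ =\ m\sum_{i=1}^{n-1}(q^i-1)+O(1).$$
In particular $\beta(SL_2(\F_q),m\,V)=m(q-1)+O(1)$.
\end{theorem}

\begin{proof}
Choose co-ordinates so that the $P$-orbit of $x_i$ is $x_i+\sum_{l<i}\F_qx_l$. Write $x_{ij}$ for $x_i$ on the $j^{\text{th}}$ copy of $V$. We claim that the Hilbert ideal of $P$ in $\F[m\,V]$ is generated by the powers $x_{ij}^{q^{i-1}}$. The orbit products of the $x_{ij}$ form a system of parameters with the same degrees. So, comparing codimensions, it is enough to show that every homogeneous invariant $f$ of positive degree lies in the ideal generated by these powers.

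We use induction on $n$, the case $n=1$ being clear. Let $\bar f$ be obtained from $f$ by setting every $x_{1j}$ equal to zero. The substitutions $x_i\mapsto x_i+a_ix_1$ $(i>1,\ a_i\in\F_q)$ form a subgroup of $P$ which fixes the hyperplane $x_1=0$ pointwise. Its invariants on one copy of $V$ are generated by $x_1$ and the $x_i^q-x_ix_1^{q-1}$. Specialising all vectors but one to points of the hyperplane, we conclude that all exponents in $\bar f$ are divisible by $q$. So $\bar f$ is the $q^{\text{th}}$ power of an invariant of the unitriangular group of degree $n-1$, and the claim follows by induction.

The claim gives $\tau(P,m\,V)=m\sum_{i=1}^{n-1}(q^i-1)$ and $\delta(P,V)=q^{n-1}$. Now apply Theorem~\ref{growth}.
\end{proof}

\begin{corollary}
Let $V$ be faithful, let $\sigma\in G$ have order $p$, and suppose that $\sigma$ has $t$ Jordan blocks of size at least two on $V$.
\begin{enumerate}
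\item If $p^2$ does not divide $|G|$, then $\beta(G,m\,V)=t(p-1)m+O(1)$.
\item In all cases, $\beta(G,V)\ge\rank(\sigma-1)/|G|-|G|$.
\end{enumerate}
\end{corollary}

\begin{proof}
The $\langle\sigma\rangle$-module $m\,V$ contains $mt\,V_2$. So (\ref{monotone}) and the preceding proof, with $n=2$ and $q=p$, give $\tau(G,m\,V)\ge\tau(\langle\sigma\rangle,m\,V)\ge mt(p-1)$. Since $t(p-1)\ge\rank(\sigma-1)$, part (2) follows from Lemma~\ref{factor}.

The ring $\F[m\,V]/J_\sigma$ has one variable for each Jordan block. Modulo the Hilbert ideal of $\langle\sigma\rangle$, the variables of the trivial blocks vanish, as do the $p^{\text{th}}$ powers of the others. So Corollary~\ref{one element} gives $\tau(\langle\sigma\rangle,m\,V)\le mt(p-1)+p^2$. Hence $c(\langle\sigma\rangle,V)=t(p-1)$, and (1) follows from Theorem~\ref{growth}.
\end{proof}

Part (2) shows that the growth found by Richman is not confined to sums of copies of one representation.

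We finish with $SL_2(\F_p)$. Campbell, Shank and Wehlau proved the upper bound (\ref{csw bound}) in \cite[Corollary~8.5]{CSW}, and found by computer that it is attained in four small cases.

\begin{theorem}
For every prime $p$ and every $m>2$,
$$\beta(SL_2(\F_p),m\,V_2)=(p+m-2)(p-1).$$
\end{theorem}

\begin{proof}
We must find an indecomposable invariant of this degree. Let $x_i,y_i$ be co-ordinates on the $i^{\text{th}}$ copy of $V_2$, with $\sigma(x_i)=x_i$ and $\sigma(y_i)=y_i+x_i$. Then $J_\sigma=(x_1,\dots,x_m)$. As in the proof of Theorem~\ref{sln}, a homogeneous invariant is congruent modulo $J_\sigma$ to a polynomial in the $y_i^p$. If this polynomial is non-zero, the diagonal matrices force its degree to be divisible by $p-1$. Hence
$$\hi+J_\sigma\subseteq(y_1^p,\dots,y_m^p)^{p-1}+J_\sigma.$$

Choose $\mu,\rho\in\N^m$ with $|\mu|=p-2$, with all $\rho_i\le p-1$, and with $|\rho|=m(p-1)-(p-2)$. Put $\alpha=p\mu+\rho$, so that $|\alpha|=(p+m-2)(p-1)$. Consider the invariant
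$$\Phi=\sum_{a,b\in\F_p}\ \prod_{i=1}^m(ax_i+by_i)^{\alpha_i}.$$
Since $m\ge3$ we have $|\rho|\ge2p-1$, so there is a $\kappa\in\N^m$ with $\kappa_i\le\rho_i$ and $|\kappa|=2p-1$. Let $\partial$ be a product of $p-1$ operators $\partial/\partial x_i$ and $p$ operators $\partial/\partial y_i$, of which $\kappa_i$ in all carry the index $i$. Modulo $J_\sigma$,
$$\partial\Phi\equiv\Big(\sum_aa^{p-1}\Big)\Big(\sum_bb^{|\alpha|-p+1}\Big)\Big(\prod_i\frac{\rho_i!}{(\rho_i-\kappa_i)!}\Big)\,y^{p\mu+\rho-\kappa}.$$
Both sums equal $-1$, and the product is non-zero. The monomial does not lie in $(y_1^p,\dots,y_m^p)^{p-1}$, because $|\mu|=p-2$. By Lemma~\ref{test}, $\Phi$ is indecomposable.
\end{proof}

\begin{thebibliography}{30}

\bibitem{Anwar}
M.~F.~Anwar, {\em Counterexamples to conjectures of Wehlau on Noether numbers}, arXiv:2607.18585 (2026).

\bibitem{CH}
H.~E.~A.~Campbell and I.~P.~Hughes, {\em Vector invariants of $U_2(\F_p)$: a proof of a conjecture of Richman}, Adv.\ Math.\ {\bf 126} (1997), 1--20.

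\bibitem{CSW}
H.~E.~A.~Campbell, R.~J.~Shank and D.~L.~Wehlau, {\em Vector invariants for the two dimensional modular representation of a cyclic group of prime order}, Adv.\ Math.\ {\bf 225} (2010), 1069--1094; arXiv:0901.2811.

\bibitem{Chen}
Y.~Chen, {\em Vector invariants for two-dimensional orthogonal groups over finite fields}, Monatsh.\ Math.\ {\bf 187} (2018); arXiv:1612.06039.

\bibitem{DK}
H.~Derksen and G.~Kemper, {\em Computational invariant theory}, Encyclopaedia of Mathematical Sciences {\bf 130}, Springer-Verlag, 2002.

\bibitem{Duflot}
J.~Duflot, {\em Depth and equivariant cohomology}, Comment.\ Math.\ Helv.\ {\bf 56} (1981), 627--637.

\bibitem{EK}
J.~Elmer and M.~Kohls, {\em Zero-separating invariants for finite groups}, J.\ Algebra {\bf 411} (2014), 92--113.

\bibitem{Fl-sym}
P.~Fleischmann, {\em A new degree bound for vector invariants of symmetric groups}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 350} (1998), 1703--1712.

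\bibitem{Fl-trace}
P.~Fleischmann, {\em Relative trace ideals and Cohen--Macaulay quotients of modular invariant rings}, Progr.\ Math.\ {\bf 173}, Birkh\"auser, 1999, 211--233.

\bibitem{Fl-Noether}
P.~Fleischmann, {\em The Noether bound in invariant theory of finite groups}, Adv.\ Math.\ {\bf 156} (2000), 23--32.

\bibitem{FSSW}
P.~Fleischmann, M.~Sezer, R.~J.~Shank and C.~F.~Woodcock, {\em The Noether numbers for cyclic groups of prime order}, Adv.\ Math.\ {\bf 207} (2006), 149--155; arXiv:math/0508075.

\bibitem{Fogarty}
J.~Fogarty, {\em On Noether's bound for polynomial invariants of a finite group}, Electron.\ Res.\ Announc.\ Amer.\ Math.\ Soc.\ {\bf 7} (2001), 5--7.

\bibitem{KS}
D.~B.~Karagueuzian and P.~Symonds, {\em The module structure of a group action on a polynomial ring: a finiteness theorem}, J.\ Amer.\ Math.\ Soc.\ {\bf 20} (2007), 931--967.

\bibitem{Kemper}
G.~Kemper, {\em Loci in quotients by finite groups, pointwise stabilizers and the Buchsbaum property}, J.\ Reine Angew.\ Math.\ {\bf 547} (2002), 69--96.

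\bibitem{KoSe}
M.~Kohls and M.~Sezer, {\em On the top degree of coinvariants}, Int.\ Math.\ Res.\ Not.\ (2014), 6079--6093; arXiv:1211.1876.

\bibitem{Madran}
U.~Madran, {\em Lower degree bounds for modular vector invariants}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 135} (2007), 987--995.

\bibitem{Richman90}
D.~R.~Richman, {\em On vector invariants over finite fields}, Adv.\ Math.\ {\bf 81} (1990), 30--65.

\bibitem{Richman96}
D.~R.~Richman, {\em Invariants of finite groups over fields of characteristic $p$}, Adv.\ Math.\ {\bf 124} (1996), 25--48.

\bibitem{SS}
M.~Sezer and R.~J.~Shank, {\em Rings of invariants for modular representations of the Klein four group}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 368} (2016), 5655--5673; arXiv:1309.7812.

\bibitem{Symonds-cyclic}
P.~Symonds, {\em Cyclic group actions on polynomial rings}, Bull.\ London Math.\ Soc.\ {\bf 39} (2007), 181--188.

\bibitem{Symonds}
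P.~Symonds, {\em On the Castelnuovo--Mumford regularity of rings of polynomial invariants}, Ann.\ of Math.\ {\bf 174} (2011), 499--517.

\bibitem{Totaro}
B.~Totaro, {\em Group cohomology and algebraic cycles}, Cambridge Tracts in Mathematics {\bf 204}, Cambridge Univ.\ Press, 2014.

\end{thebibliography}
\end{document}
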